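\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\tw}{tw}
\newcommand{\TRED}{\textsc{TR Edge Deletion}}
\newcommand{\GT}{\textsc{Grid Tiling}}
\newcommand{\ZS}{\textsc{Zero-Sum Choice}}
\newcommand{\eR}{e_{\mathrm{reach}}}
\newcommand{\eD}{e_{\mathrm{deg}}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\[1mm]\textbf{Input:} #2\\\textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Deleting edges to limit temporal reachability:\\ tight bounds for bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spreading process on a temporal graph can be contained by deleting edges until no vertex reaches more than $h$ vertices. Enright, Meeks, Mertzios and Zamaraev proved that finding a smallest such deletion is fixed-parameter tractable with respect to $h$, the maximum degree $\Delta$ and the treewidth $w$ together, and asked whether $h$ or $\Delta$ can be dropped. We show that neither can (unless $\mathrm{FPT}=\mathrm{W[1]}$), and we determine the cost of dropping each. We give algorithms with running times $\Delta^{O(hw)}n$ and $h^{O(q^w)}n^{O(1)}$, where $q=\lfloor\Delta/2\rfloor+1$. Under the Exponential Time Hypothesis, the best exponent of $n$ for given $h\ge3$ and $w\ge2$ is $\Theta(hw)$. The best exponent for given $\Delta\ge3$ and $w\ge2$ is $\Theta(q^w)$ when either of these two numbers is held constant and the other grows. The problem is polynomial on forests and NP-complete at treewidth two. We also classify it for every combination of $h$, $\Delta$, $w$, the lifetime and the number of deletions.
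\end{abstract}

\section{Introduction and motivation}

An infection can travel along a chain of contacts only if the contacts occur in the right order. Temporal graphs, in the form introduced by Kempe, Kleinberg and Kumar~\cite{KKK}, record this order by attaching times to the edges of a graph. As in~\cite{EMMZ}, every edge in this paper is present at one time.

\begin{definition}[temporal graph]
A \emph{temporal graph} $(G,\lambda)$ consists of a simple graph $G=(V,E)$ and a positive integer \emph{label} $\lambda(e)$ for each $e\in E$.
\end{definition}

\begin{definition}[temporal path]
A path or walk in $G$ is \emph{temporal} if the labels of its edges strictly increase. A vertex \emph{reaches} itself and every vertex to which it has a temporal path.
\end{definition}

Enright, Meeks, Mertzios and Zamaraev~\cite{EMMZ} introduced the problem \TRED: delete at most $k$ edges so that every vertex reaches at most $h$ vertices. They showed that it is W[1]-hard with respect to $k$, and NP-complete even if $h$, the maximum degree $\Delta$ and the lifetime $T$ (the largest label) are constants. Their exact algorithm~\cite[Theorem~5.4]{EMMZ} uses Courcelle's theorem to show that the problem is fixed-parameter tractable (FPT) with respect to $h$, $\Delta$ and the treewidth $w$ of $G$ together. They left open whether $w$ and just one of $h$ and $\Delta$ suffice.

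The static counterpart, in which every component must have at most $h$ vertices, is well understood. It is FPT with respect to $h$ and $w$~\cite{EM}, and W[1]-hard with respect to $w$ alone~\cite{GM}; stronger hardness results appear in~\cite{BNV,GML}. For temporal graphs, much of the later work concerns the variant with prescribed sources~\cite{BM,EHLM,MRZ}, which Molter, Renken and Zschoche~\cite{MRZ} solve in polynomial time on forests. The survey~\cite{FMNRZ} records NP-hardness on trees for a different variant, in which edges have several labels and single appearances are deleted. Enright, Meeks and Skerman~\cite{EMS} give a polynomial algorithm, for constant $h$ and $w$, for the problem of choosing the labels. The logical approach of~\cite{EMMZ} has been developed into general meta-theorems~\cite{DELS,FMNRZ}; those based on treewidth also need a bound on the lifetime or the degree. To our knowledge, both parts of the question in~\cite{EMMZ} have remained open.

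\paragraph*{Our contribution.}
In Section~\ref{sec:hard} we answer both parts in the negative. \TRED\ is W[1]-hard with respect to $w$ for every fixed $h\ge3$, in contrast with the static problem. It is also W[1]-hard with respect to $k$ and $w$ together when $\Delta=3$. On graphs of treewidth two it is NP-complete.

In Section~\ref{sec:alg} we replace the appeal to Courcelle's theorem by two explicit algorithms, with running times
\[
\Delta^{O(hw)}\,n \qquad\text{and}\qquad h^{O((\lfloor\Delta/2\rfloor+1)^w)}\,n^{O(1)} .
\]
Each implies the FPT result of~\cite{EMMZ}, and each stays polynomial when one of its three parameters is unbounded. The first also yields an approximation scheme that is FPT with respect to $h$ and $w$ alone. The second can be adapted to run in polynomial time on forests.

In Section~\ref{sec:class} we combine these results. Under the Exponential Time Hypothesis (ETH), the exponent of the first algorithm is optimal up to an absolute constant factor for all $h\ge3$ and $w\ge2$. The exponent of the second is optimal up to a constant factor for each fixed $\Delta\ge3$, and also for each fixed $w\ge2$. Finally, we decide fixed-parameter tractability for all $32$ combinations of $k$, $h$, $\Delta$, $T$ and $w$.

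\section{Preliminaries}\label{sec:prelim}

We write $n=|V|$ and $[N]=\{1,\dots,N\}$, and refer to~\cite{Cygan} for treewidth and parameterised complexity. Removing closed subwalks turns a temporal walk between distinct vertices into a temporal path, without decreasing its first label. Only the order of the labels matters, so we may assume that they are at most $|E|$. In running times we assume $2\le h\le n$ and $\Delta\ge2$.

A set $X\subseteq E$ is a \emph{valid deletion} if every vertex reaches at most $h$ vertices once $X$ is removed. The other edges are said to be \emph{kept}. A valid deletion keeps at most $h-1$ edges at each vertex.

\problem{\textsc{Temporal Reachability Edge Deletion} (\TRED)}{A temporal graph $(G,\lambda)$ and integers $k,h$.}{Is there a valid deletion of size at most $k$?}

The problem is in NP. Let $\eR(h,w)$ be the infimum of all $c\ge1$ such that the instances with this value of $h$ and treewidth at most $w$ can be solved in time $O(n^c)$. Define $\eD(\Delta,w)$ in the same way for the instances with maximum degree at most $\Delta$ and treewidth at most $w$; here $h$ is part of the input.

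We use the ETH through the following consequence~\cite{IPZ}. There is $\delta>0$ such that no $O(2^{\delta\nu})$-time algorithm solves \textsc{3-Colouring} on $\nu$ vertices, or \textsc{3-SAT} with $\nu$ variables and clauses in total.

\section{Computational hardness}\label{sec:hard}

\subsection{Bounded reachability}

We reduce from the following problem of Marx~\cite{Marx}, which is W[1]-hard with respect to $K$; see~\cite[Section~14.4]{Cygan}.

\problem{\GT}{Non-empty sets $S_{ij}\subseteq[N]^2$ for $i,j\in[K]$.}{Are there $a_1,\dots,a_K,b_1,\dots,b_K$ with $(a_i,b_j)\in S_{ij}$ for all $i,j$?}

Its ETH lower bound is standard. We include a proof because we need the bound for each fixed $K$.

\begin{lemma}\label{lem:gt}
\GT\ is NP-hard. Under the ETH, if it can be solved in time $O(N^c)$ for some fixed $K$ and some $c\ge2$, then $c\ge\delta K/2$.
\end{lemma}
\begin{proof}
Split the $\nu$ vertices of an instance of \textsc{3-Colouring} into $K$ groups of size at most $\lceil\nu/K\rceil$. Number the colourings of each group by elements of $[N]$, where $N=3^{\lceil\nu/K\rceil}$. Let $S_{ij}$ consist of the pairs of colourings of groups $i$ and $j$ that together colour their union properly (and are equal if $i=j$). Solutions correspond to proper colourings. Taking $K=\nu$ gives NP-hardness. For fixed $K$, we decide colourability in time $3^{c\nu/K}\nu^{O(1)}$, so $2c/K\ge\delta$.
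\end{proof}

Repeating the last row and column does not change the answer, so we may increase $K$ when convenient. We place the \emph{cells} $(i,j)$ on a torus, with indices modulo $K\ge3$. Each cell is the \emph{tail} of a horizontal \emph{link} with \emph{head} $(i,j+1)$ and of a vertical link with head $(i+1,j)$. The elements of $S_{ij}$ are the \emph{tiles} of the cell. The \emph{value} of a tile $(a,b)$ is $a$ on the two horizontal links at its cell and $b$ on the two vertical ones. A solution is then a choice of one tile per cell such that the values agree on every link.

Our first reduction works for all $h\ge3$.

\begin{lemma}\label{lem:smallh}
Let $h\ge3$ and let $K\ge3$ be odd. An instance of \GT\ can be transformed into an equivalent instance of \TRED\ with this $h$ and treewidth at most $7K(h-1)$.
\end{lemma}
\begin{proof}
Put $r=h-1$. Create $r$ \emph{hubs} for each link. For each tile create a copy of $K_{r,r}$ whose edges have label $1$. On one side of this copy, assign $r-1$ vertices to the outgoing horizontal link of the cell and one vertex to the incoming horizontal link. On the other side do the same for the vertical links. Join each vertex to all $r$ hubs of its link, by edges whose label is one more than the value of the tile on that link. The graph is bipartite. Set $k=|E|-r|V|/2$.

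A valid deletion of size at most $k$ leaves an $r$-regular spanning subgraph, so each vertex reaches only itself and its neighbours. As there are no triangles, any two adjacent kept edges have equal labels. Conversely, every $r$-regular spanning subgraph in which adjacent edges have equal labels gives a valid deletion of size $k$.

In such a subgraph, each vertex of a copy of $K_{r,r}$ keeps either its $r$ edges inside the copy or its $r$ edges to hubs. Since the copy is connected, all its vertices make the same choice. Call the tile \emph{active} if they keep their edges to hubs, and let $n_c$ be the number of active tiles of cell $c$. The degree of a hub of a link from $c$ to $c'$ gives
\[
(r-1)n_c+n_{c'}=r .
\]
If $r\ge3$, this implies $n_c\le1$ for all $c$, and then $n_c=1$ for all $c$. If $r=2$, the same conclusion holds because each row is an odd cycle. The kept edges at a hub have equal labels, so the active tiles form a solution. Conversely, making exactly the tiles of a solution active gives a subgraph of the required kind.

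Assign each hub to the column of the tail of its link, and number the columns $0,\dots,K-1$. Take a path of bags in which the $j$th bag, for $1\le j<K$, holds the at most $6Kr$ hubs of columns $0$, $j-1$ and $j$. All neighbours of a copy of $K_{r,r}$ lie in one such bag, so the copy can be added in a leaf bag. The width is less than $6Kr+2r\le7Kr$.
\end{proof}

For large $h$ we let one hub serve $\Theta(h)$ links, which reduces the treewidth by that factor.

\begin{lemma}\label{lem:largeh}
Let $m,B$ be positive integers with $K=mB\ge3$, and let $h\ge24m+4$. An instance of \GT\ can be transformed into an equivalent instance of \TRED\ with this $h$ and treewidth at most $3B-1$.
\end{lemma}
\begin{proof}
Put $d=8m$. Cut each column into $B$ blocks of $m$ cells. Each block has a \emph{hub}, with $h-1-d$ pendant edges of label $1$. A link belongs to the hub of the block containing its tail. Number the links of each hub $0,\dots,2m-1$. For link number $s$, give its tail the two \emph{classes} $2s$ and $d-1-2s$, and give its head the classes $2s+1$ and $d-2-2s$. Thus each class $\kappa\in\{0,\dots,d-1\}$ is used once at each hub, and each cell has eight classes in total, at two or three distinct hubs.

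For each tile we build a tree, its \emph{gadget}, as follows.
\begin{itemize}
\item A vertex $y$ has $h-10$ pendant edges and an edge $yz$, all of label $1$.
\item The vertex $z$ is joined by edges of label $2$ to eight \emph{ports}, one for each class of the cell.
\item A port of class $\kappa$ has $h-3-\kappa$ pendant edges of label $2$.
\end{itemize}
Join each port to the corresponding hub by a \emph{port edge}, which we do not count as part of the gadget. The value of a port is the value of its tile on its link. At each hub, list the port edges in increasing lexicographic order of $(\lfloor\kappa/2\rfloor,\text{value},\kappa)$, breaking ties arbitrarily. Give them labels, all at least $3$, that strictly decrease along the list. If there are $P$ port edges in total, set $k=P-7K^2$.

After a deletion, the \emph{rank} of a kept port edge is the number of kept port edges at its hub with a larger label. A port of class $\kappa$ that keeps all its edges reaches itself, $z$, its leaves, its hub and one further port for each such edge. So it reaches exactly
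\begin{equation}\label{eq:rank}
h-\kappa+\text{rank}
\end{equation}
vertices.

Suppose that the \GT\ instance has a solution. Delete $yz$ in the gadgets of the chosen tiles, and delete the port edges of all other tiles. This removes $K^2+(P-8K^2)=k$ edges. Each hub keeps one port edge of each class. Since values agree on each link, rank equals class, so the chosen ports reach $h$ vertices. A hub reaches only itself and its $h-1$ neighbours. A chosen vertex $z$ reaches only itself, at most three hubs and their ports, that is, at most $3d+4\le h$ vertices. A leaf at a hub or at a chosen port reaches at most $d+2$ vertices, and a chosen $y$ lies in a component with $h-9$ vertices. The other gadgets are components, in which $y$ reaches $h$ vertices and all other vertices reach fewer. Hence the deletion is valid.

Conversely, take a valid deletion of size at most $k$. Suppose that it removes $a$ pendant edges at hubs and $b$ gadget edges, and keeps $p$ port edges. The degree bound at the $K^2/m$ hubs gives $p\le8K^2+a$. Call a tile \emph{active} if one of its port edges is kept. The gadget of an active tile must lose an edge, since otherwise $y$ reaches $h$ gadget vertices and a hub. Hence $b\ge p/8$, and
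\[
7K^2\le p-a-b\le\tfrac78p-a\le7K^2-\tfrac18a .
\]
So equality holds throughout and $a=0$. Each hub keeps exactly $d$ port edges, and each active tile keeps all eight port edges and loses exactly one gadget edge.

The lost edge is not a pendant edge at a port, as this would not affect $y$. Nor does it join $z$ to a port. Indeed, the gadget has at least two ports at each of at least two hubs, so $y$ would still reach $h-1$ gadget vertices and two hubs. Therefore~\eqref{eq:rank} applies to every port of an active tile, and its rank is at most its class. The average rank is $(d-1)/2$. So is the average class, because the ports of a tile come in pairs of classes $\kappa$ and $d-1-\kappa$. Hence rank equals class for every kept port edge.

It follows that each class occurs exactly once at each hub, so each cell has exactly one active tile. Consider link number $s$ of a hub. Class $2s$ precedes class $2s+1$ in the list, so the value at the tail is at most the value at the head. Class $d-2-2s$ precedes class $d-1-2s$, which gives the reverse inequality. Thus the active tiles form a solution.

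For the treewidth, again take a path of bags holding the hubs of columns $0$, $j-1$ and $j$. These have size at most $3B$. For each gadget attach a bag containing $z$ and the hubs adjacent to the gadget; this has size $3$ if $B=1$, and at most $4$ otherwise. To it attach, for each port, a bag containing $z$, the port and its hub. All remaining vertices lie in pendant trees.
\end{proof}

Both constructions take polynomial time and produce $O(hK^2N^2)$ vertices. For fixed $h$ and $K$ they take time $O(N^3)$.

\begin{theorem}\label{thm:hardh}
\TRED\ has the following properties.
\begin{enumerate}
\item For every fixed $h\ge3$, it is W[1]-hard with respect to treewidth.
\item On graphs of treewidth at most two, it is NP-complete, and W[1]-hard with respect to $h$.
\item Under the ETH, $\eR(h,w)\ge c\,hw$ for all $h\ge3$ and $w\ge2$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}
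\begin{proof}
Part 1 follows from Lemma~\ref{lem:smallh}, and part 2 from Lemma~\ref{lem:largeh} with $B=1$ and $h=24K+4$.

For part 3, if $h\ge28$, use Lemma~\ref{lem:largeh} with $m=\lfloor(h-4)/24\rfloor$ and $B=\lfloor(w+1)/3\rfloor$. If $h<28$, use Lemma~\ref{lem:smallh} with the largest odd $K$ satisfying $7K(h-1)\le w$. If this does not give $K\ge3$, then $hw$ is bounded by a constant, and the claim follows from $\eR\ge1$. Otherwise $K=\Omega(hw)$. An $O(n^e)$-time algorithm with $e\ge1$ solves \GT\ for this $K$ in time $O(N^{3e})$, so $e\ge\delta K/6$ by Lemma~\ref{lem:gt}.
\end{proof}

\subsection{Bounded degree}

When the degree is bounded, the difficulty comes from counting. Vertices on one side of a separator can be told apart by the times at which they reach the separator, and each pattern of arrival times will enforce its own linear inequality. We reduce from a form of multidimensional subset sum. Problems of this kind are an established source of hardness for treewidth; see Ganian, Klute and Ordyniak~\cite{GKO}.

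\problem{\ZS}{Non-empty lists $L_1,\dots,L_k$ of vectors in $\{-U,\dots,U\}^D$, with $U\ge1$ in unary.}{Can one vector be chosen from each list so that the sum is zero?}

\begin{lemma}\label{lem:zs}
\ZS\ is W[1]-hard with respect to $k+D$. Under the ETH, if for some fixed $D$ and $c\ge1$ the instances whose lists all have length two can be solved in time $O((kU)^c)$, then $c\ge\delta D/2$.
\end{lemma}
\begin{proof}
Given an instance of \GT, take one list per cell and one coordinate per link. The vector of a tile has the tile's values in the coordinates of the outgoing links, minus its values in those of the incoming links, and zeros elsewhere. This proves the first claim.

For the second, take a \textsc{3-SAT} formula with $\nu$ variables and clauses in total. Write each clause as an equation $\ell_1+\ell_2+\ell_3+y+y'-3=0$ over $0/1$ variables, where the $\ell_i$ are its literals and $y,y'$ are new. Split the equations into $D$ blocks of size at most $\lceil\nu/D\rceil$, and add up each block with multipliers $1,4,4^2,\dots$. Each original left-hand side lies between $-3$ and $2$, so such a sum vanishes only if all its terms do. We obtain $D$ equations in at most $2\nu$ variables, with coefficients of size $O(4^{\nu/D})$. Each variable gives a list consisting of the zero vector and its coefficient vector. Add the vector of constant terms to both entries of the first list. We can now decide satisfiability in time $4^{c\nu/D}\nu^{O(1)}$, so $2c/D\ge\delta$.
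\end{proof}

It is convenient to describe the reduction with directed graphs first. A \emph{network} is an acyclic directed multigraph in which every arc has a \emph{type} $(a,b)$, a pair of non-negative integers. Informally, the arc accepts a signal of level at most $a$ and passes it on at level $b$. The type is $(0,0)$ unless stated otherwise. A \emph{route} is a directed path in which $b\le a'$ whenever an arc of type $(a,b)$ is followed by one of type $(a',b')$.

Let $Q=[q]^r$, with $q\ge2$ and $r\ge1$. Order $Q$ coordinatewise and let $\top$ be its largest element. We call the entries of the lists \emph{options}, and regard different entries as distinct.

\begin{definition}[selector]
A \emph{selector} for $Q$ and $L_1,\dots,L_k$ is a network with distinct \emph{sources} $s_\tau$ $(\tau\in Q)$ and \emph{triggers} $z_g$ $(g\in[k])$ of in-degree zero, \emph{sinks} $x_{o,\sigma}$ ($o$ an option, $\sigma\in Q$) of out-degree zero, and an arc $e_o$, called a \emph{switch}, for each option $o$. It must satisfy the following conditions.
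\begin{enumerate}
\item[(S1)] After any set of switches is deleted, there is no route from $s_\tau$ to $x_{o,\sigma}$ if and only if $e_o$ is deleted and $\sigma\le\tau$. Every route from $z_g$ to a sink $x_{o,\sigma}$ has $o\in L_g$ and uses $e_o$.
\item[(S2)] There are arc-disjoint out-trees $A_1,\dots,A_k$ whose directed paths are routes. The root of $A_g$ is $z_g$, and its leaves are the sinks of the options in $L_g$. For $o\in L_g$, the leaves below $e_o$ are exactly the sinks of $o$, and the head of $e_o$ has at least two children in $A_g$.
\item[(S3)] For each option $o$, some route from $s_\top$ ends with $e_o$ and uses no other arc of these trees.
\end{enumerate}
\end{definition}

We call sources, triggers and sinks \emph{terminals}. The degree and treewidth of a network are those of its underlying undirected multigraph.

\begin{lemma}\label{lem:sim}
Suppose we are given an instance of \ZS\ with $2D<|Q|$, and a selector with $N$ nodes and arcs in total. In time $O(N^4U)$ we can construct an equivalent instance of \TRED\ with the same $k$. Its graph is obtained by subdividing each arc of the selector once and attaching a pendant path to each terminal.

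Alternatively, we may attach a set of pendant edges in place of each path. In this case the lifetime is at most $9$ if all types are $(0,0)$ and no directed path has more than four nodes.
\end{lemma}
\begin{proof}
We first assign weights to the terminals. Choose distinct elements $\tau_1^\pm,\dots,\tau_D^\pm$ of $Q\setminus\{\top\}$. For an option $o$, let $f_o(\tau_j^\pm)$ be $\pm$ its $j$th coordinate, and let $f_o$ vanish on the rest of $Q$. Options $o_1,\dots,o_k$ have sum zero if and only if
\begin{equation}\label{eq:ineq}
\sum_{g=1}^k f_{o_g}(\tau)\ge0\qquad\text{for all }\tau\in Q .
\end{equation}
Taking differences in each of the $r$ coordinates (M\"obius inversion) gives integers $\mu_o(\sigma)$ with $\sum_{\sigma\le\tau}\mu_o(\sigma)=f_o(\tau)$ and $|\mu_o(\sigma)|\le2^rU\le|Q|U$. Put $M=|Q|U+1$, and give $x_{o,\sigma}$ the weight $M+\mu_o(\sigma)\ge1$. The sinks of each option have total weight $W=M|Q|$. Let $Z$ be the total weight of all sinks. Give $s_\tau$ the weight $Z+kM\,|\{\sigma:\sigma\le\tau\}|$, and give $z_g$ the weight $2Z+1-W|L_g|$.

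We now define the temporal graph. Let $\ell$ be the largest number in any type. For a node $v$, let $\theta(v)$ be $2\ell+2$ times the number of nodes on a longest directed path ending at $v$. Replace each arc $uv$ of type $(a,b)$ by a path with two edges, labelled $\theta(u)+2a+1$ at $u$ and $\theta(v)+2b$ at $v$. The first label is smaller than the second, so this path can be crossed only from $u$ to $v$. Moreover, $2b<2a'+1$ if and only if $b\le a'$. Thus temporal paths between nodes correspond exactly to routes. Let $T_0$ be the largest label used so far.

Put $\Lambda=N+1$ and $h=2Z\Lambda+N$. To a terminal of weight $\omega$ attach a path with $\Lambda\omega$ new vertices, which we call its \emph{padding}. Going outwards, its labels are $1,2,\dots$ at a source or trigger, and $T_0+1,T_0+2,\dots$ at a sink. In the alternative version attach $\Lambda\omega$ pendant edges, all of label $1$ or all of label $T_0+1$, respectively. Since $Z=O(N^2U)$, the size bound holds. The claim about the lifetime holds because $T_0\le8$ in that case.

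Suppose that we delete one edge on each of the switches $e_{o_1},\dots,e_{o_k}$, where $o_g\in L_g$. The padding of a source or trigger can be entered only by a temporal path starting at that terminal, and a vertex in this padding reaches only vertices that the terminal reaches. Any vertex that is not a source or trigger, and is not in the padding of one, reaches at most $N+Z\Lambda\le h$ vertices. So only sources and triggers matter. Define the \emph{load} of such a terminal to be its own weight plus the weights of the sinks it reaches. Since $\Lambda>N$, it reaches at most $h$ vertices if and only if its load is at most $2Z$. By (S1), a trigger has load at most $2Z+1-W$, and $s_\tau$ has load
\[
2Z+kM\,|\{\sigma:\sigma\le\tau\}|-\sum_{g=1}^k\sum_{\sigma\le\tau}\bigl(M+\mu_{o_g}(\sigma)\bigr)=2Z-\sum_{g=1}^kf_{o_g}(\tau).
\]
Hence this deletion is valid if and only if~\eqref{eq:ineq} holds.

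It remains to show that every valid deletion $X$ with $|X|\le k$ has this form. Let $\hat A_g$ be the subdivided tree $A_g$ together with the padding of its root and leaves. Within $\hat A_g$ the trigger reaches at least $(2Z+1)\Lambda>h$ vertices. These trees are edge-disjoint, so $X$ has exactly one edge in each of them and no other edges.

In particular, $s_\top$ reaches all $(Z+kW)\Lambda$ vertices of its own padding. Of the $Z\Lambda$ padding vertices of sinks, it must therefore miss at least $kW\Lambda-N>(kW-1)\Lambda$. By (S2) and (S3), the edge deleted from $\hat A_g$ makes it miss only padding vertices of one option in $L_g$, so at most $W\Lambda$ of them. If this edge is not on a switch, then $s_\top$ still reaches the whole padding of at least one sink of that option, and so misses at most $(W-1)\Lambda$. Hence every edge of $X$ lies on a switch.
\end{proof}

We need three selectors. The first gives the right growth in $w$, the second the right growth in $\Delta$, and the third a constant lifetime.

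\begin{lemma}\label{lem:sel}
Selectors with the following properties exist. Each has size $O(qr|Q|\sum_g|L_g|)$ and can be constructed in time linear in this bound.
\begin{enumerate}
\item[(a)] The maximum degree is at most $\max\{3,2q-2\}$, terminals have degree at most $2$, and the treewidth is at most $r+10$.
\item[(b)] Provided that $r\ge2$ and all lists have length two: the maximum degree is at most $4q+7$, terminals have degree at most $2$, and the treewidth is at most $r$.
\item[(c)] All types are $(0,0)$, no directed path has more than four nodes, and the treewidth is at most $|Q|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take \emph{columns} $1,\dots,C$: first one for each source, then one for each sink. The sinks of each option are consecutive, as are the options of each list.

For each $i\in[r]$ build a \emph{wire} with nodes $u_{i,0},\dots,u_{i,C}$ and $m_{i,c,j}$ for $c\in[C]$ and $j\in[q-1]$. Its arcs are $u_{i,c-1}\to m_{i,c,j}$ of type $(j,0)$ and $m_{i,c,j}\to u_{i,c}$ of type $(0,j)$. For $c<c'$, there is a route in the wire from $m_{i,c,j}$ to $m_{i,c',j'}$ exactly when $j\le j'$.

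Each column $c$ also has a path $P_c(0)\to\dots\to P_c(r)$. In the column of $s_\tau$, let $s_\tau=P_c(0)$ and add $P_c(i)\to m_{i,c,\tau_i}$ whenever $\tau_i<q$. In the column of $x_{o,\sigma}$, let $x_{o,\sigma}=P_c(r)$ and add $m_{i,c,\sigma_i-1}\to P_c(i)$ whenever $\sigma_i>1$. So far, $s_\tau$ has a route to $x_{o,\sigma}$ exactly when $\tau_i<\sigma_i$ for some $i$, that is, when $\sigma\not\le\tau$.

Next add a path $p_1\to\dots\to p_C$, and an arc $P_c(0)\to p_c$ for each source column $c$. For an option $o$ with columns $c,\dots,c'$, add a path $t_o\to y_o\to v_c\to\dots\to v_{c'}$, the arc $p_c\to y_o$, and the arcs $v_j\to P_j(0)$ for $c\le j\le c'$. The switch $e_o$ is $y_o\to v_c$. For each $g$, join the nodes $t_o$ with $o\in L_g$ into a directed path in column order, and let $z_g$ be its first node.

The new routes from a source to the sinks of $o$ all use $e_o$, and if $e_o$ is present then every source has such a route to every sink of $o$. Let $A_g$ consist of all arcs on routes from $z_g$. Then (S1) and (S2) hold, and the path through the nodes $p_c$ gives (S3). The nodes $u_{i,c}$ have degree at most $2q-2$, terminals at most $2$, and all others at most $3$.

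Let $Y_0=\emptyset$, let $Y_c=\{p_c\}$ for a source column, and let $Y_c=\{p_c,v_c,y_o,t_o\}$ for a column of option $o$. For the pairs $(c,i)\in[C]\times[r]$ in lexicographic order, take the bags
\[
\{u_{1,c},\dots,u_{i,c}\}\cup\{u_{i,c-1},\dots,u_{r,c-1}\}\cup\{P_c(i-1),P_c(i)\}\cup Y_{c-1}\cup Y_c .
\]
They have size at most $r+11$. The neighbours of $m_{i,c,j}$ lie in bag $(c,i)$, so this node can be added in a leaf bag of size at most $4$.

\smallskip
(b) Form an out-tree of \emph{stations}. Its trunk is a directed path with one station for each source, followed by one for each list. Two directed paths branch off at the station of $L_g$, one for each $o\in L_g$, with one station for each sink of $o$. Each station $t$ has nodes $u_{1,t},\dots,u_{r,t}$. For each arc $tt'$ of the tree and each $i$, add $q+1$ parallel arcs $u_{i,t}\to u_{i,t'}$, of types $(0,0),\dots,(q,q)$.

The station $t$ of each source or sink also has its own path $P(1)\to\dots\to P(r)$. For a source, let $s_\tau=P(1)$ and add arcs $P(i)\to u_{i,t}$ of type $(0,\tau_i)$. For a sink, let $x_{o,\sigma}=P(r)$ and add arcs $u_{i,t}\to P(i)$ of type $(\sigma_i-1,0)$. At the station $t$ of $L_g$, add an arc $z_g\to u_{1,t}$ of type $(0,q+1)$. For each $o\in L_g$, add the switch $e_o$, of type $(q+1,0)$, from $u_{1,t}$ to $u_{1,t'}$, where $t'$ is the first station on the branch of $o$.

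On the parallel arcs a signal can keep its level but cannot lower it. So without $e_o$ there is a route from $s_\tau$ to $x_{o,\sigma}$ exactly when $\tau_i<\sigma_i$ for some $i$. With $e_o$, every source enters the branch at level $0$ and has a route to all its sinks. Only the switches accept the signal of a trigger. This proves (S1). For (S2), let $A_g$ consist of the arc at $z_g$, its two switches, the arcs of type $(0,0)$ between consecutive nodes $u_{1,t}$ within each of the two branches, the arcs from these nodes to $P(1)$, and the paths $P$ of the sinks. For (S3), follow the trunk at level $q$. The degree is at most $4(q+1)+3$.

Give each station the bag $\{u_{1,t},\dots,u_{r,t}\}$. Connect the bags of adjacent stations by exchanging one node at a time, using bags of size $r+1$. For a path $P$, attach the chain of bags $\{P(1),u_{1,t},\dots,u_{r,t}\}$ and $\{P(i-1),P(i),u_{i,t},\dots,u_{r,t}\}$ for $i=2,\dots,r$. Triggers are pendant. The width is $r$.

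\smallskip
(c) For each option $o\in L_g$, take a switch $y_o\to v_o$, arcs from $z_g$ and from all sources to $y_o$, and arcs from $v_o$ to all sinks of $o$. Add $s_\tau\to x_{o,\sigma}$ whenever $\sigma\not\le\tau$. Removing the sources leaves a forest, whose trees are $A_1,\dots,A_k$. All the claims follow.
\end{proof}

\begin{theorem}\label{thm:hardd}
\TRED\ has the following properties.
\begin{enumerate}
\item It is W[1]-hard with respect to $k+\tw(G)$ on graphs of maximum degree $3$.
\item It is W[1]-hard with respect to $k+\tw(G)$ on temporal graphs of lifetime at most $9$.
\item Under the ETH, there is an absolute constant $c>0$ such that, for all $\Delta\ge3$ and $w\ge2$,
\[
\eD(\Delta,w)\ge c\cdot\max\bigl\{(\lfloor\Delta/2\rfloor+1)^{w-10},\ (\Delta/20)^w\bigr\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Subdividing edges and attaching pendant trees does not increase a treewidth bound that is at least $2$. Pendant paths raise the degrees of terminals by one. For parts 1 and 2, take $q=2$ and $r=\lceil\log_2(2D+1)\rceil$, and apply Lemmas~\ref{lem:zs} and~\ref{lem:sim} with selector (a) and selector (c), respectively.

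For part 3, use either selector (a) with $q=\lfloor\Delta/2\rfloor+1$ and $r=w-10$, or selector (b) with $q=\lfloor(\Delta-7)/4\rfloor$ and $r=w$. In the first case we may assume $w>10$. In the second we may assume $\Delta\ge20$, so that $q\ge\Delta/8$. In both cases we may assume $|Q|\ge3$. Indeed, in the excluded cases the corresponding bound follows from $\eD\ge1$.

Put $D=\lfloor(|Q|-1)/2\rfloor\ge|Q|/4$. For fixed $Q$ and lists of length two, the selector has size $O(k)$. Lemma~\ref{lem:sim} therefore gives an instance of size $O(k^4U)$, with maximum degree at most $\Delta$ and treewidth at most $w$. An $O(n^e)$-time algorithm with $e\ge1$ then solves \ZS\ in time $O((kU)^{4e})$. By Lemma~\ref{lem:zs}, $e\ge\delta|Q|/32$.
\end{proof}

\section{Exact algorithms}\label{sec:alg}

\subsection{An algorithm for bounded reachability}

Our first algorithm replaces the global condition on reachability by conditions on single edges. A \emph{profile} of a vertex $v$ is a function $\varphi$ on $V$ with the following properties:
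\begin{itemize}
\item $\varphi(v)=\infty$, and every other value is $0$ or the label of an edge at $v$;
\item the set $\{x:\varphi(x)>0\}$ has at most $h$ vertices and is connected in $G$.
\end{itemize}
Suppose that a profile $\varphi_v$ is chosen for each $v$. An edge $uv$ with label $t$ is \emph{violated} if, for some vertex $x$, we have $\varphi_u(x)<t<\varphi_v(x)$ or $\varphi_v(x)<t<\varphi_u(x)$.

\begin{lemma}\label{lem:profile}
The minimum size of a valid deletion equals the minimum number of violated edges over all choices of profiles.
\end{lemma}
\begin{proof}
Given a valid deletion, for $x\ne v$ let $\varphi_v(x)$ be the largest first label of a remaining temporal path from $v$ to $x$, or $0$ if there is none. These functions are profiles. If $uv$ is kept, has label $t$, and $\varphi_v(x)>t$, then some remaining temporal walk from $u$ to $x$ begins with $uv$. So $\varphi_u(x)\ge t$, and no kept edge is violated.

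Conversely, choose any profiles and delete the violated edges. Let $v_0,\dots,v_\ell=x$ be a remaining temporal path, with labels $t_1<\dots<t_\ell$. Starting from $\varphi_{v_\ell}(x)=\infty$, backward induction gives $\varphi_{v_{i-1}}(x)\ge t_i$ for every $i$. Thus $\varphi_{v_0}(x)>0$, and so $v_0$ reaches at most $h$ vertices.
\end{proof}

\begin{theorem}\label{thm:algh}
A minimum valid deletion can be found in time $\Delta^{O(hw)}n$, where $w=\tw(G)$.
\end{theorem}
\begin{proof}
A connected set of at most $h$ vertices containing $v$ is the vertex set of a walk from $v$ of length less than $2h$. There are at most $\Delta^{2h}$ such walks, so $v$ has at most $\Delta^{3h}$ profiles, and they can be listed in time $\Delta^{O(h)}$.

Compute a tree decomposition of width at most $2w+1$ in time $2^{O(w)}n$~\cite{Korhonen}, and assign each edge to one bag containing its ends. For each bag and each choice of profiles for its vertices, compute the least number of violated edges assigned to its subtree. This is the edges' contribution at the bag itself plus, for each child, the least table entry that agrees on the common vertices. Each table has at most $\Delta^{3h(2w+2)}$ entries. Lemma~\ref{lem:profile} completes the proof.
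\end{proof}

By Theorem~\ref{thm:hardh}, the dependence on $\Delta$ is needed for exact solutions. It is not needed for approximate ones.

\begin{corollary}\label{cor:approx}
For $0<\varepsilon\le1$, a valid deletion of size at most $1+\varepsilon$ times the minimum can be found in time $(h/\varepsilon)^{O(hw)}n$.
\end{corollary}
\begin{proof}
Let $S$ be the set of vertices of degree at least $2h(1+1/\varepsilon)$, and let $Y$ be the set of edges meeting $S$. Then $|Y|\ge h(1+1/\varepsilon)|S|$. An optimal deletion keeps at most $h|S|$ edges of $Y$, so it contains at least $|Y|/(1+\varepsilon)$ of them. Its other edges form a valid deletion for $G-Y$. It therefore suffices to delete $Y$ and apply Theorem~\ref{thm:algh} to $G-Y$.
\end{proof}

\subsection{An algorithm for bounded degree}

The second algorithm uses the standard device of keeping one representative from each class of interchangeable partial solutions. The work lies in bounding the number of classes.

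Assume that $G$ has no isolated vertices. Call a set of edges \emph{good} if its complement is a valid deletion. Let $F\subseteq E$ and $\bar F=E\setminus F$. A family $\mathcal R$ of subsets of $F$ \emph{represents} $F$ if, whenever $H\subseteq F$ and $J\subseteq\bar F$ have a good union, there is $H^*\in\mathcal R$ with $|H^*|\ge|H|$ and $H^*\cup J$ good. A family representing $E$ contains a largest good set. Given families representing disjoint sets $F_1,\dots,F_p$, we \emph{combine} them by forming all unions of one member from each. The result represents $F_1\cup\dots\cup F_p$, as one sees by replacing one part at a time.

The \emph{boundary} $B$ of $F$ is the set of vertices that meet both $F$ and $\bar F$. Let $I$ and $O$ be the sets of vertices that meet only $F$ and only $\bar F$, respectively. An \emph{$F$-gate} is a pair $(v,t)$ in which $v\in B$ and $t$ is the label of an edge of $F$ at $v$. A set of $F$-gates is \emph{regular} if it is a (possibly empty) union of sets of the form
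\[
\{F\text{-gates }(v,t): t>\lambda(e)\},\qquad\text{where $v\in B$ and $e\in\bar F$ is an edge at $v$.}
\]
We define $\bar F$-gates and their regular sets symmetrically. Let $g(F)$ be the total number of gates of both kinds, and let $\rho(F)$ be the larger of the two numbers of regular sets. For fixed $v$ the displayed sets form a chain. The number of non-empty ones is at most the degree of $v$ in $\bar F$, and at most its degree in $F$. Hence
\begin{equation}\label{eq:rho}
\rho(F)\le\prod_{v\in B}\bigl(1+\min\{\deg_F(v),\deg_{\bar F}(v)\}\bigr),\qquad |B|\le g(F)\le|B|\Delta .
\end{equation}

\begin{lemma}\label{lem:prune}
From a family $\mathcal R$ representing $F$ we can extract a subfamily that represents $F$ and has size at most $s=h^{O(g(F)^2+\rho(F))}$, in time $|\mathcal R|\,s\,n^{O(1)}$.
\end{lemma}
\begin{proof}
All walks in this proof are temporal and have at least one edge. A walk \emph{starts at} a gate $(v,t)$ if it starts at $v$ with an edge of label $t$. It \emph{opens} the gate $(v,t)$ if it ends at $v$ with an edge of label less than $t$.

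Let $H\subseteq F$ and $J\subseteq\bar F$. The \emph{interface} $C(H)$ records, for each $F$-gate, the $\bar F$-gates that are opened by walks in $H$ starting at it, and the vertices of $B$ at which such walks end. Define $C(J)$ symmetrically. There are $2^{O(g(F)^2)}$ possible interfaces.

For a vertex $x$, let $a_H(x)$ be the set of $\bar F$-gates opened by walks in $H$ from $x$, and let $a_J(x)$ be the set of $F$-gates opened by walks in $J$ from $x$. Close these two sets under the openings recorded in $C(H)$ and $C(J)$. This gives a set $A(x)$ of $F$-gates and a set $\bar A(x)$ of $\bar F$-gates. All four sets are regular. Cut any walk in $H\cup J$ into maximal subwalks in $H$ and in $J$. We see that the vertices reached by $x$ in $H\cup J$ are exactly $x$ itself, the ends of walks in $H$ starting at $x$ or at a gate in $A(x)$, and the ends of walks in $J$ starting at $x$ or at a gate in $\bar A(x)$.

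Note that $a_J(x)$ is empty for $x\in I$, and $a_H(x)$ is empty for $x\in O$. For $x\in B$, these sets can be read from $C(J)$ and $C(H)$, respectively. This yields three facts.
\begin{enumerate}
\item For $x\in I\cup B$, the number $R(x)$ of vertices of $I\cup B$ reached by $x$ can be computed from $H$ and $C(J)$.
\item For $x\in I$, the set of vertices of $O$ reached by $x$ depends only on $a_H(x)$, $C(H)$ and $J$. For a given $x\in B$, it depends only on $C(H)$ and $J$.
\item For a given $x\in O$, both $A(x)$ and the set of vertices of $O\cup B$ reached by $x$ depend only on $C(H)$ and $J$. In addition, $x$ reaches $r_H(A(x))$ vertices of $I$. Here $r_H(A)$ counts the vertices of $I$ that are ends of walks in $H$ starting at a gate in $A$.
\end{enumerate}

For each possible interface $C$ on the side of $\bar F$, compute the numbers $R(x)$ as in fact 1, with $C$ in place of $C(J)$. The \emph{$C$-signature} of $H$ consists of $C(H)$ and the following numbers, each truncated at $h+1$:
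\begin{itemize}
\item $r_H(A)$, for every regular set $A$ of $F$-gates;
\item $\max\{R(x):x\in I,\ a_H(x)=\bar A\}$, for every regular set $\bar A$ of $\bar F$-gates, with value $0$ if there is no such $x$;
\item $R(x)$, for every $x\in B$.
\end{itemize}
By facts 1--3, if $H$ and $H^*$ have the same $C(J)$-signature, then $H\cup J$ is good if and only if $H^*\cup J$ is good. It therefore suffices to keep, for every $C$ and every $C$-signature that occurs, one largest member of $\mathcal R$ with that signature. We keep at most $2^{O(g(F)^2)}(h+2)^{2\rho(F)+|B|}$ sets. Each entry of a signature can be computed in polynomial time.
\end{proof}

We refer to an application of Lemma~\ref{lem:prune} as \emph{pruning}.

\begin{theorem}\label{thm:algd}
Let $w\ge\max\{2,\tw(G)\}$ and $q=\lfloor\Delta/2\rfloor+1$. A minimum valid deletion can be found in time $h^{O(q^w)}n^{O(1)}$. The same algorithm is FPT with respect to $h$, $T$ and $w$.
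\end{theorem}
\begin{proof}
Compute a tree decomposition of width at most $w$ in time $2^{O(w^3)}n$~\cite{Bodlaender}. Root it, and assume that no bag is contained in an adjacent bag. Then adjacent bags share at most $w$ vertices. Assign each edge to one bag containing its ends, and let $F_t$ be the set of edges assigned to the subtree of node $t$. The boundary of $F_t$ lies in the bags of both $t$ and its parent, and is empty at the root. We compute pruned families representing the sets $F_t$ from the leaves upwards.

The set $F_t$ is a disjoint union of \emph{pieces}: the sets $F_{t'}$ for the children $t'$ of $t$, and the single edges assigned to $t$. A single edge is represented by its two subsets. The boundary of each piece consists of at most $w$ vertices of the bag of $t$. We can therefore sort the pieces into at most $w+1$ groups, so that the boundaries of all pieces in a group lie in a common set of at most $w$ vertices of the bag. Within each group, combine the pieces one at a time and prune after each step. All boundaries that arise have at most $w$ vertices, so by~\eqref{eq:rho} these families have size $h^{O(w^2\Delta^2+q^w)}$.

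Let $F^1,\dots,F^p$ be the edge sets of the groups. Combine their families all at once, and prune. The number of unions formed is $h^{O(w^3\Delta^2+\sum_i\rho(F^i))}$. Suppose that the boundary $B_i$ of $F^i$ has size $b\ge1$. In~\eqref{eq:rho}, bound the factor of a vertex of least degree in $F^i$ by twice the average degree, and bound all other factors by $q$. Since $q^{b-1}/b$ is non-decreasing in $b$, we obtain
\[
\rho(F^i)\le\frac{2q^{b-1}}{b}\sum_{v\in B_i}\deg_{F^i}(v)\le\frac{2q^{w-1}}{w}\sum_{v\in B_i}\deg_{F^i}(v).
\]
The groups are edge-disjoint, so the degree sums add up to at most $(w+1)\Delta\le2(w+1)q$. Allowing for groups with empty boundary, we get $\sum_i\rho(F^i)\le6q^w+w+1$. Finally, $w^3\Delta^2\le4w^32^{2-w}q^w=O(q^w)$. This proves the time bound.

For the last claim, every set $F$ that we prune has $g(F)\le2wT$ and $\rho(F)\le2^{g(F)}$. So the sizes of all families are bounded in terms of $h$, $T$ and $w$.
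\end{proof}

\begin{theorem}\label{thm:forest}
\TRED\ can be solved in polynomial time on forests.
\end{theorem}
\begin{proof}
A temporal walk never repeats an edge, so in a forest it never returns to its first vertex. If $|B|\le1$, all interfaces are therefore empty, and the proof of Lemma~\ref{lem:prune} gives $s=h^{O(\rho(F))}$.

Root each tree. At a vertex $v$, let $e_1,\dots,e_d$ be the edges to its children, in non-decreasing order of label. Let $D_j$ consist of $e_j$ and all edges below it. We obtain a family for $D_j$ by combining the family for the edges below $e_j$ with the family for $\{e_j\}$, and pruning; here $\rho(D_j)\le2$. We then combine $D_1,D_2,\dots$ in this order, pruning after each step.

The boundary of $F=D_1\cup\dots\cup D_j$ is contained in $\{v\}$. Only the edge from $v$ to its parent can define a non-empty regular set of $F$-gates. The set of $\bar F$-gates defined by an edge $e_i$ with $i\le j$ depends only on whether $\lambda(e_i)$ is smaller than $\lambda(e_{j+1})$, and on whether it is smaller than the label of the parent edge. Hence $\rho(F)=O(1)$ throughout, and all families have size $h^{O(1)}$.
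\end{proof}

\section{Optimal exponents and a classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Assume the ETH. There are absolute constants $c,C>0$ such that, for all $h\ge3$, $\Delta\ge3$ and $w\ge2$, with $q=\lfloor\Delta/2\rfloor+1$,
\[
c\,hw\le\eR(h,w)\le C\,hw,\qquad
c\cdot\max\bigl\{q^{w-10},(\Delta/20)^w\bigr\}\le\eD(\Delta,w)\le C\,q^w .
\]
In particular, $\eD(\Delta,w)=\Theta(q^w)$ for each fixed $\Delta$, and $\eD(\Delta,w)=\Theta(\Delta^w)$ for each fixed $w$. If $h\le2$, $\Delta\le2$ or $w\le1$, then \TRED\ can be solved in polynomial time, with no assumption and no bound on the other parameters.
\end{theorem}
\begin{proof}
The lower bounds are Theorems~\ref{thm:hardh} and~\ref{thm:hardd}. The upper bounds follow from Theorems~\ref{thm:algh} and~\ref{thm:algd}, since $\Delta,h\le n$. For $h=1$ all edges must be deleted, and for $h=2$ the good sets are the matchings. If $\Delta\le2$, then the treewidth is at most $2$ and Theorem~\ref{thm:algd} applies. The case $w\le1$ is Theorem~\ref{thm:forest}.
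\end{proof}

\begin{theorem}\label{thm:class}
Let $\Pi\subseteq\{k,h,\Delta,T,w\}$. \TRED\ is FPT with respect to $\Pi$ if $\Pi$ contains one of the sets
\[
\{k,h\},\quad\{k,\Delta,T\},\quad\{w,h,\Delta\},\quad\{w,h,T\},\quad\{w,\Delta,T\},
\]
and it is W[1]-hard otherwise.
\end{theorem}
\begin{proof}
If some vertex reaches more than $h$ vertices, one can find in polynomial time $h$ edges of which at least one must be deleted~\cite[Lemmas~4.1 and~4.2]{EMMZ}. Branching on these edges settles $\{k,h\}$. Theorem~\ref{thm:algd} settles $\{w,h,\Delta\}$ and $\{w,h,T\}$. No vertex reaches more than $1+\Delta+\dots+\Delta^T$ vertices, so a bound on $\Delta$ and $T$ lets us assume a bound on $h$. This settles the other two sets.

Suppose that $\Pi$ contains none of the five sets. If $h\in\Pi$, then $\Pi\subseteq\{h,\Delta,T\}$ or $\Pi=\{h,w\}$. If $h\notin\Pi$, then $\Pi=\{\Delta,T\}$, or $\Pi\subseteq\{k,w,\Delta\}$, or $\Pi\subseteq\{k,w,T\}$. The problem is NP-hard for $h\le6$, $\Delta\le5$ and $T\le2$ by~\cite[Theorem~3.2]{EMMZ}. The remaining cases follow from Theorems~\ref{thm:hardh} and~\ref{thm:hardd}.
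\end{proof}

\section{Conclusions and open problems}

Unless $\mathrm{FPT}=\mathrm{W[1]}$, none of the three parameters in the algorithm of~\cite{EMMZ} can be dropped. On graphs of bounded treewidth the problem nevertheless remains polynomial when either the permitted reachability or the degree is bounded. The two restrictions behave very differently: under the ETH, the best exponent grows linearly with the treewidth in the first case and exponentially in the second.

Our bounds on $\eD(\Delta,w)$ do not match up to an absolute constant when $\Delta$ and $w$ grow together. They then differ by a factor polynomial in $\Delta$, and we do not know whether the upper bound $O(q^w)$ is tight uniformly. We have also not tried to find the least lifetime for which part 2 of Theorem~\ref{thm:hardd} holds. Finally, it would be interesting to determine the corresponding exponents for the ``clocked'' generalisation in~\cite{EMMZ}. There, waiting times are restricted, so an early arrival at a vertex is no longer always at least as useful as a late one, and both of our algorithms rely on this property.

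\end{document}
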